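\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{String graph classes with no characterization by forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is pattern-defined when its members are the graphs with a vertex ordering that avoids finitely many ordered substructures. Feuilloley, Habib and Sorondo showed that grounded monotone string graphs have no such description if the ordering must be the one along the grounding line. They conjectured that no other ordering helps.

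First, we prove this conjecture for a whole range of classes: a pattern-defined class that contains all grounded monotone string graphs must contain a graph that is not a string graph. The construction also refutes their conjecture on the pattern $P_{abc}$.

Second, we show that no class between outer-string graphs and string graphs is pattern-defined, even if the patterns may use any fixed number of vertex orderings.

Third, we show that no class between circle graphs and interval filament graphs is pattern-defined. As a consequence, interval filament graphs and grounded monotone string graphs each need exactly two orderings.
\end{abstract}

\section{Introduction}

\subsection{Context, problem and motivation}

\paragraph*{A motivating example}
Take curves that climb monotonically from a horizontal line to a parallel one. Their intersection graphs are the cocomparability graphs~\cite{GRU}. These are also the graphs with a vertex ordering that has no \emph{cocomparability triple}, that is, no vertices $u<v<w$ such that $uw$ is an edge while $uv$ and $vw$ are not. So one ordering and one local rule capture the geometry.

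Now let each curve stop at its own height. This gives the \emph{grounded monotone string graphs}. Pach and Tomon~\cite{PT} described them by a local rule on \emph{two} orderings, the order of the grounding points and the order of the heights. Is the second ordering needed?

\paragraph*{What is known}
Feuilloley, Habib and Sorondo~\cite{FHS} proved that the grounding orderings of these graphs cannot be described by finitely many patterns. Their strongest result excludes every finite family $\FF$ of patterns with the following two properties:
\begin{enumerate}
\item[(i)] the grounding ordering of every grounded monotone representation avoids $\FF$;
\item[(ii)] every graph with an ordering that avoids $\FF$ is a grounded monotone string graph.
\end{enumerate}
They conjectured that there is no characterization at all. The difficulty is hypothesis~(i): in a general characterization, the ordering that avoids $\FF$ may be unrelated to any representation.

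\paragraph*{Patterns on one or several orderings}
A \emph{$d$-pattern} is a finite set with $d$ linear orderings, in which each pair is marked as an edge, a non-edge, or undecided. A graph with $d$ vertex orderings \emph{contains} it if some injection of the pattern into the graph preserves the edges, the non-edges and each of the orderings. Otherwise the graph \emph{avoids} it. For a finite family $\FF$ of $d$-patterns, $\CC_\FF$ is the class of graphs that have $d$ orderings avoiding every member of $\FF$. We call such a class \emph{$d$-definable}. For $d=1$ we get the patterns and the pattern-defined classes of~\cite{FH,FHS}.

Two patterns of~\cite{FHS} will appear. Both have vertices $1<2<3<4$ and edges $13$ and $24$. The pattern $P_{ab}$ has non-edges $12$ and $23$, and $P_{abc}$ has non-edges $12$, $23$ and $34$. They define the classes $\CC_{ab}$ and $\CC_{abc}$. The classes we consider form a chain, whose second and third inclusions are proved in~\cite{FHS}:
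\begin{equation}\label{eq:chain}
\text{circle}\subseteq\text{interval filament}\subseteq\CC_{ab}\subseteq\text{grounded monotone}\subseteq\text{outer-string}\subseteq\text{string}.
\end{equation}

\subsection{Contributions}

\paragraph*{No pattern characterization from monotone strings upwards}
Our main theorem removes hypothesis (i), and weakens (ii) so that it only asks for an arbitrary string representation.

\begin{theorem}\label{thm:main}
Let $\FF$ be a finite family of patterns. If $\CC_\FF$ contains all grounded monotone string graphs, then it contains a graph that is not a string graph.
\end{theorem}

So no class between these two is pattern-defined, and in particular the conjecture of~\cite{FHS} holds. The proof has two steps. In Section~\ref{sec:canonical} we build a grounded monotone string graph such that \emph{every} ordering of it behaves, on a rich set of vertices, like the grounding ordering, the height ordering, or a reverse of these. Thus $\FF$ must accept one of these kinds of orderings. In Section~\ref{sec:local} we build, for each kind, an ordered graph that is not a string graph although all its small subgraphs are ordered in that way.

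\paragraph*{The pattern $P_{abc}$}
The other conjecture of~\cite{FHS} is that every ordered graph avoiding $P_{abc}$ has a grounded string representation with the given grounding ordering. The smallest case of our construction refutes it.

\begin{theorem}\label{thm:abc}
Some ordered graph on eight vertices avoids $P_{abc}$ and is not a constrained string graph. Moreover, $\CC_{abc}$ contains a graph that is not a string graph.
\end{theorem}

\paragraph*{Beyond one ordering}
It is asked in~\cite{FHS} whether more orderings capture more geometries. For general grounded strings, no number of orderings is enough.

\begin{theorem}\label{thm:many}
Let $d\ge1$ and let $\FF$ be a finite family of $d$-patterns. If $\CC_\FF$ contains all outer-string graphs, then it contains a graph that is not a string graph.
\end{theorem}

\paragraph*{The lower part of the chain}
Because of $\CC_{ab}$, Theorem~\ref{thm:main} becomes false if we replace grounded monotone string graphs by interval filament graphs. Below $\CC_{ab}$, however, there is a second range with no pattern-defined class.

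\begin{theorem}\label{thm:circle}
Let $\FF$ be a finite family of patterns. If $\CC_\FF$ contains all circle graphs, then it contains a graph that is not an interval filament graph.
\end{theorem}

This determines the number of orderings needed for each of the three classes of strings studied in~\cite{FHS}.

\begin{corollary}\label{cor:number}
Interval filament graphs and grounded monotone string graphs are $2$-definable but not $1$-definable. Outer-string graphs and string graphs are not $d$-definable for any $d$.
\end{corollary}

\subsection{Perspectives}
Grounded segment graphs, outer-$1$-string graphs and the graphs of grounded L-shapes and their mirror images lie outside our two ranges. In particular we do not answer the question of Jel\'inek and T\"opfer~\cite{JT} on the last class. We also do not know whether Theorem~\ref{thm:many} survives when the orderings are replaced by arbitrary auxiliary relations, as in the local expressions of~\cite{GP}.

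\section{Related work}

\paragraph*{Classes with no pattern characterization}
Few such classes were known; see the discussion in~\cite{FHS}. Grounded segment graphs are one unless $\exists\mathbb{R}=\mathrm{NP}$~\cite{CFMTV,JT}. That argument is not available for string graphs, whose recognition is in NP~\cite{SSS}.

\paragraph*{Canonical orderings}
Forcing every ordering of a large structure to be regular on a substructure is a classical use of Ramsey theory~\cite{NR,NPRV}. Our Lemma~\ref{lem:grid} is a variant of the lexicographic theorem of Fishburn and Graham~\cite{FG}. Its second half is essentially Wilson's form of Arrow's theorem~\cite{Wilson}, which we prove by Barber\`a's pivotal voter argument~\cite{Barbera}.

\paragraph*{Obstructions and gadgets}
Sinden~\cite{Sinden} showed that co-holes obstruct grounded representations with a prescribed order. He also gave an obstruction with no co-hole, reproduced in~\cite[Figure~14]{AJKS}. We have not compared it with the eight-vertex graph of Theorem~\ref{thm:abc}, and do not claim that the latter is new as an obstruction. Our frame is a version of the cycle extension of~\cite{CFMTV,JT,FHS}, which we analyze for strings that need not be grounded. We also use shift graphs, due to Erd\H{o}s and Hajnal~\cite{EH}, and the idea of drawing strings on a cylinder, due to Middendorf and Pfeiffer~\cite{MP}.

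\section{Formal definitions}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. In an ordered graph $(G,<)$ we write $u\prec v$ when $u<v$ and $uv\notin E(G)$.

A \emph{string} is a curve in the plane. As usual we may take strings to be polygonal. Their union is then a plane graph, in which each string is a connected subgraph and two strings meet if and only if they share a vertex. Conversely, every connected plane graph is traced by a curve.

A string is \emph{grounded} if one of its ends, the grounding point, is on a fixed horizontal line and the rest lies above the line. Grounding points are distinct. One may use a disk instead of a half-plane. \emph{Outer-string graphs} are the intersection graphs of grounded strings, and $(G,<)$ is a \emph{constrained string graph} if it has such a representation whose grounding points appear in the order $<$. We add the word \emph{monotone} when the strings are graphs of increasing functions.

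A \emph{filament} is the graph of a continuous function that vanishes at the ends of an interval, its \emph{span}, and is positive inside. \emph{Interval filament graphs} are the intersection graphs of filaments. \emph{Circle graphs} are the overlap graphs of intervals with distinct endpoints, where two intervals overlap if they meet and neither contains the other.

\begin{definition}
A triple $(G,<,<_h)$ is \emph{compatible} if $v<_hu$ and $v<_hw$ for every cocomparability triple $u<v<w$. The ordered graph $(G,<)$ is \emph{$k$-locally monotone} if each of its induced ordered subgraphs on at most $k$ vertices extends to a compatible triple.
\end{definition}

We use the following published results.

\begin{theorem}[\cite{PT}, as restated in~\cite{FHS}]\label{thm:PT}
$(G,<)$ is a constrained monotone string graph if and only if $(G,<,<_h)$ is compatible for some ordering $<_h$.
\end{theorem}

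\begin{theorem}[\cite{Sinden}]\label{thm:sinden}
(a) Subdividing every edge of a non-planar graph at least once gives a graph that is not a string graph.

(b) For $m\ge4$, the \emph{co-hole} on $c_1<\dots<c_m$, whose only non-edges are the pairs $c_ic_{i+1}$ and $c_1c_m$, is not a constrained string graph.
\end{theorem}

\begin{theorem}[Product Ramsey theorem, {\cite[Section 5.1]{GRS}}]\label{thm:product}
For every finite set $I$ and all $n,c$ there is $N$ with the following property. If the boxes $\prod_{t\in I}B_t$, with $B_t\subseteq[N]$ and $|B_t|=2$, are colored with $c$ colors, then there are $n$-element sets $S_t\subseteq[N]$ such that all boxes in $\prod_tS_t$ have the same color.
\end{theorem}

\section{Toolbox}

\subsection{Orderings of grids}

Call two vectors \emph{generic} if they differ in every coordinate.

\begin{lemma}\label{lem:grid}
Let $A$ and $I$ be non-empty finite sets, let $n\ge3$ and let $d\ge1$. There is $N$ such that for any $d$ orderings of $A\times[N]^I$ there are $n$-element sets $S_t\subseteq[N]$, $t\in I$, with the following property. For each of the $d$ orderings $\lhd$ there are maps $\rho:A\to\mathbb Z$, $\lambda:A\to I$ and $\eps:A\to\{\pm1\}$, with $\lambda$ and $\eps$ constant on each level set of $\rho$, such that for all $a,b\in A$ and all generic $x,y\in\prod_tS_t$,
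\[
(a,x)\lhd(b,y)\iff \rho(a)<\rho(b),\ \text{ or }\ \rho(a)=\rho(b)\text{ and }\eps(a)\,(y_{\lambda(a)}-x_{\lambda(a)})>0.
\]
\end{lemma}

\begin{proof}
Identify each box $B$ with $\{0,1\}^I$ monotonically, and color it by the $d$ orderings induced on $A\times B$. Let the sets $S_t$ be given by Theorem~\ref{thm:product}, and fix one ordering $\lhd$. For generic $x,y\in\prod S_t$, the comparison of $(a,x)$ and $(b,y)$ now depends only on $a$, $b$ and the sign vector $\sigma$ of $y-x$. Put $f_{ab}(\sigma)=1$ if $(a,x)\lhd(b,y)$, and $f_{ab}(\sigma)=-1$ otherwise. Note that $f_{ba}(-\sigma)=-f_{ab}(\sigma)$.

Call three sign vectors $\sigma,\tau,\omega$ \emph{admissible} if there is no coordinate in which all three agree. As $n\ge3$, they are then the signs of $y-x$, $z-y$ and $x-z$ for some pairwise generic $x,y,z$. Since $\lhd$ is transitive, for all $a,b,c\in A$, not necessarily distinct,
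\begin{equation}\label{eq:nae}
f_{ab}(\sigma),\ f_{bc}(\tau),\ f_{ca}(\omega)\ \text{ are not all equal when $\sigma,\tau,\omega$ are admissible.}
\end{equation}

Write $a\preceq b$ if $f_{ab}$ takes the value $1$. This relation is reflexive and total. It is also transitive: if $f_{ab}(\sigma)=f_{bc}(\tau)=1$, then \eqref{eq:nae} with $\omega=-\sigma$ gives $f_{ca}(-\sigma)=-1$, so $f_{ac}(\sigma)=1$. Choose $\rho$ such that $a\preceq b$ if and only if $\rho(a)\le\rho(b)$. If $\rho(a)<\rho(b)$ then $f_{ab}\equiv1$, and if $\rho(a)=\rho(b)$ then $f_{ab}$ is not constant.

Let $a,b,c$ lie in one level set. A coordinate is \emph{pivotal} for a function if changing only that coordinate can change the value. Suppose that $t$ is pivotal for $f_{ab}$, as witnessed by $\sigma,\sigma'$, and that $t'\ne t$ is pivotal for $f_{bc}$, as witnessed by $\tau,\tau'$. Put $\omega_t=-\tau_t$ and $\omega_r=-\sigma_r$ for $r\ne t$. Then $\omega$ is admissible with either of $\sigma,\sigma'$ and either of $\tau,\tau'$. One of these four choices violates \eqref{eq:nae}. Hence every pivotal coordinate of $f_{ab}$ equals every pivotal coordinate of $f_{bc}$.

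It follows that there is one coordinate $\lambda$ such that $f_{ab}(\sigma)=\eps_{ab}\sigma_\lambda$ for all $a,b$ in the level set, where $\eps_{ab}=\pm1$. Suppose that $\eps_{ab}\ne\eps_{bc}$, and fix any $\omega$. Choose $\sigma$ with $f_{ab}(\sigma)=f_{ca}(\omega)$ and let $\tau=-\sigma$. This again violates \eqref{eq:nae}. So $\eps_{ab}=\eps_{bc}$ for all $a,b,c$ in the level set, and all these signs are equal.
\end{proof}

We always use the lemma in the following way. A \emph{profile} on a set $K\subseteq A$ with $|K|\le n$ is a family $(<_t)_{t\in I}$ of orderings of $K$. Its \emph{transversal} consists of the elements $(a,x^a)$ for $a\in K$, where $x^a_t$ is the $r$-th smallest element of $S_t$ if $a$ is the $r$-th element of $<_t$. The vectors $x^a$ are pairwise generic. Thus $\lhd$ sorts the transversal by $\rho$, and sorts the level set of $a$ by $<_{\lambda(a)}$ or its reverse, according to $\eps(a)$. We call the coordinates $\lambda(a)$ the \emph{dictators}. The other coordinates have no influence on $\lhd$.

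\subsection{Framing an ordered graph}

\begin{definition}
Let $(G,<)$ have vertices $v_1<\dots<v_n$, with $n\ge3$. Its \emph{frame} $\widehat G$ is obtained by adding a cycle $y_1w_1y_2w_2\dots y_nw_n$ and the edges $v_iy_i$. We say that $(G,<)$ is \emph{two-sided} if it is the union of two spanning subgraphs, its \emph{sides}, that are constrained string graphs for the ordering $<$.
\end{definition}

\begin{lemma}\label{lem:frame}
If $\widehat G$ is a string graph, then $(G,<)$ is two-sided.
\end{lemma}

\begin{proof}
Represent each vertex $u$ of $\widehat G$ by a connected subgraph $R_u$ of a plane graph. In $R_{w_i}$ take a shortest path $Q_i$ from $R_{y_i}$ to $R_{y_{i+1}}$, with indices modulo $n$. These paths are pairwise disjoint. They avoid every $R_{v_j}$, and their inner vertices avoid every $R_{y_j}$.

Contract each of the disjoint subgraphs $R_{y_i}$ to a vertex $p_i$, and embed the resulting planar graph in the sphere. The paths $Q_i$ now form a cycle $J$ through $p_1,\dots,p_n$, in this order. The image $R_i$ of $R_{v_i}$ is connected and meets $J$ exactly in $p_i$. For $i\ne j$, the subgraphs $R_i$ and $R_j$ meet if and only if $v_iv_j\in E(G)$.

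The cycle $J$ bounds two closed disks. Each component of $R_i-p_i$ lies in one of them and is attached to $p_i$. So the part of $R_i$ in either disk is connected and is grounded at $p_i$. Each disk therefore gives a constrained representation of a spanning subgraph of $G$, and every edge of $G$ appears in at least one of the two.
\end{proof}

\begin{lemma}\label{lem:framelocal}
If $(G,<)$ is $k$-locally monotone, then so is $\widehat G$ with the ordering $y_1<v_1<w_1<y_2<\dots<y_n<v_n<w_n$.
\end{lemma}

\begin{proof}
The edges $y_iv_i$, and the edges $w_iy_{i+1}$ with $i<n$, join consecutive vertices. The only vertex between $y_i$ and $w_i$ is adjacent to $y_i$. So the ends of a cocomparability triple are either $y_1$ and $w_n$, or two vertices of $G$. Given at most $k$ vertices, let $<_h$ list first the cycle vertices other than $y_1$ and $w_n$, then the vertices of $G$ in a compatible order, and finally $y_1$ and $w_n$. This ordering is compatible.
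\end{proof}

\subsection{Shifts}

Fix $s\ge4$ and $M$, and let $T$ be the set of increasing $s$-tuples from $[M]$, ordered lexicographically. For $1\le r<s$, a tuple $v$ is an \emph{$r$-shift} of $u$ if $v_i=u_{i+r}$ for all $i\le s-r$. In that case $u<v$, and $r$ is determined by $u$ and $v$. We define two structures on $T$.
\begin{itemize}
\item The digraph $D_0$ has an arc $u\to v$ if $v$ is a $1$-shift of $u$, or $u$ is an $(s-1)$-shift of $v$.
\item The graph $S$ has an edge $uv$ if one of $u,v$ is a $1$-shift or an $(s-1)$-shift of the other.
\end{itemize}
A cycle $c_1c_2\dots c_m$ of $S$ is \emph{monotone} if $c_1<\dots<c_m$. The \emph{windows} of a set $x_1<\dots<x_{2s-1}$ are the tuples $c_i=(x_i,\dots,x_{i+s-1})$ for $i\in[s]$. They form a directed cycle of $D_0$ and a monotone cycle of $S$.

\begin{lemma}\label{lem:shift}
(a) Every closed directed walk of positive length in $D_0$ has length at least $s$.

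(b) Every monotone cycle of $S$ has exactly $s$ vertices.
\end{lemma}

\begin{proof}
(a) Let $u$ be a tuple of the walk whose first entry $\mu$ is largest, and start the walk at $u$. Count the entries smaller than $\mu$; at $u$ there are none. An arc of the first kind lowers the count by at most one. After an arc of the second kind the last entry is at most $\mu$, so the count is at least $s-1$. The first arc of the walk is of the second kind, by the choice of $u$. After the last arc of that kind, at least $s-1$ more arcs are needed to return to $u$.

(b) Let $c_{i+1}$ be an $r_i$-shift of $c_i$, and let $c_m$ be an $r$-shift of $c_1$. Count the entries that are at most the last entry of $c_1$. The count is $s$ at $c_1$ and $s-r\ge1$ at $c_m$. Step $i$ lowers it by $r_i$, or to zero if it was smaller than $r_i$. Hence $r=\sum_ir_i$. The sum has at least two terms and all these numbers lie in $\{1,s-1\}$. So $r=s-1$, every $r_i$ is $1$, and $m=s$.
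\end{proof}

\section{Canonical orderings of grounded monotone string graphs}\label{sec:canonical}

\begin{theorem}\label{thm:canonical}
For every $k\ge3$ there is a grounded monotone string graph $H$ such that every ordering $\lhd$ of $H$ satisfies one of the following. In each item $(K,<,<_h)$ ranges over all compatible triples on at most $k$ vertices.
\begin{enumerate}
\item Every $(K,<)$ is an induced ordered subgraph of $(H,\lhd)$.
\item Every $(K,<_h)$ is an induced ordered subgraph of $(H,\lhd)$.
\item Every $(K,>_h)$ is an induced ordered subgraph of $(H,\lhd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=[k^3]$ and $I=\{0,1,\dots,2k^3\}$. Take $N$ from Lemma~\ref{lem:grid} with $n=k$ and $d=1$. The vertex set of $H$ is $A\times[N]^I$. Fix distinct numbers $\delta(a,x)\in[0,1/2)$. The string of $(a,x)$ is the polygonal line through the points
\[
\bigl(x_t+\delta(a,x)+Nt,\ t\bigr),\qquad t=0,1,\dots,2a.
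\]
These strings are monotone and have distinct grounding points. For generic $x$ and $y$, the strings of $(a,x)$ and $(b,y)$ meet if and only if the sign of $y_t-x_t$ is not constant on $0\le t\le2\min(a,b)$.

Given $\lhd$, apply Lemma~\ref{lem:grid} to get the sets $S_t$ and the maps $\rho,\lambda,\eps$.

\begin{claim}\label{clm:embed}
Let $(K,<,<_h)$ be a compatible triple on at most $k$ vertices, with $V(K)\subseteq A$ and with $<_h$ the natural order of the integers. Some profile on $V(K)$ has a transversal that induces $K$ in $H$, and has $<_t$ equal to $<$ for every $t$ outside $\{2z-1,2z: z\in V(K)\}$.
\end{claim}

\begin{proof}[Proof of the claim]
For $z\in V(K)$ let $L_z=\{v: v\prec z,\ v>_hz\}$ and $R_z=\{v: z\prec v,\ v>_hz\}$. The ordering $<_{2z-1}$ lists $L_z$, then $z$, then the other vertices. The ordering $<_{2z}$ lists the vertices outside $R_z\cup\{z\}$, then $z$, then $R_z$. Inside each block we use $<$. All remaining orderings of the profile are $<$.

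Let $uz$ be an edge with $u>_hz$. Then $z$ precedes $u$ in $<_{2z-1}$ and follows it in $<_{2z}$. So their strings meet.

Let $u\prec v$. We must check that $u$ precedes $v$ in $<_{2z-1}$ and in $<_{2z}$ whenever $z\le_hu$ and $z\le_hv$. If $v\in L_z$, then $u\prec v\prec z$ and $v>_hz$. By compatibility $u\prec z$, so $u\in L_z$. If $v=z$, then $u\in L_z$ as well. If $v$ is in the last block there is nothing to check. So $u<_{2z-1}v$ in all cases, and the argument for $<_{2z}$ is symmetric. Hence the two strings are disjoint.
\end{proof}

Suppose first that some level set of $\rho$ has at least $k+1$ elements, and let $\lambda$ be its dictator. It contains a set $B$ of $k$ elements such that $\lambda\notin\{2z-1,2z\}$ for all $z\in B$. Given a compatible triple, identify its vertices with elements of $B$ according to $<_h$ and apply the claim. Since $<_\lambda$ is $<$, the ordering $\lhd$ induces $<$ on the copy of $K$ for every triple, or its reverse for every triple. As $(K,>,<_h)$ is also compatible, item~1 holds in both cases.

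Otherwise $\rho$ takes at least $k^2$ values. By the Erd\H{o}s--Szekeres theorem, $\rho$ is strictly monotone on some set $B$ of $k$ elements. Embedding the triples in $B$ in the same way gives item~2 or item~3.
\end{proof}

\section{Locally monotone graphs with no string representation}\label{sec:local}

\paragraph*{An ordered graph built from a digraph}
Let $D$ be a loopless digraph on a linearly ordered set $W$. An arc $e\to f$ is \emph{increasing} if $e<f$ and \emph{decreasing} otherwise. We call $D$ \emph{tame} if its increasing arcs form a transitive relation, and so do its decreasing arcs.

\begin{definition}
The ordered graph $G(D)$ has vertices $a_e$ and $b_e$ for $e\in W$. All the $a_e$ come first, in the order of $W$, followed by all the $b_e$, in the order of $W$. Its edges are:
\begin{itemize}
\item $a_eb_e$ for every $e$;
\item $a_ea_f$ for $e<f$, unless $f\to e$;
\item $b_eb_f$ for $e<f$, unless $e\to f$.
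\end{itemize}
\end{definition}

\begin{lemma}\label{lem:triples}
If $D$ is tame, then every cocomparability triple of $G(D)$ has the form $(a_e,a_f,b_e)$ or $(a_e,b_f,b_e)$ with $f\to e$. If moreover $D$ has no directed cycle of length at most $k$, then $G(D)$ is $k$-locally monotone.
\end{lemma}

\begin{proof}
By tameness, $\prec$ is transitive on the $a_e$ and transitive on the $b_e$. So the ends of a triple are $a_e$ and $b_e$ for some $e$. Its middle vertex is either $a_f$ with $f>e$ and $a_e\prec a_f$, or $b_f$ with $f<e$ and $b_f\prec b_e$. In both cases $f\to e$.

A set of at most $k$ vertices uses at most $k$ indices, and these induce an acyclic subdigraph of $D$. Sorting the vertices by a topological order of their indices gives a compatible ordering $<_h$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $Z$ be the vertex set of a directed cycle of $D$. A spanning subgraph of $G(D)$ that contains $a_eb_e$ for all $e\in Z$ is not a constrained string graph.
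\end{lemma}

\begin{proof}
Suppose there is a representation. Keep only the strings with an index in $Z$, and name strings after their vertices. Let $\Gamma$ be the connected plane graph formed by these strings and by the segment of the grounding line between the first and the last grounding point. Let $\gamma$ be its edge between the last grounding point of an $a$-string and the first one of a $b$-string, and let $o$ be an inner point of $\gamma$.

Write $\Gamma-\gamma=\Gamma_A\cup\Gamma_B$, where $\Gamma_A$ consists of the $a$-strings and the part of the segment to the left of $\gamma$, and $\Gamma_B$ consists of the $b$-strings and the part to the right. These two connected graphs meet, and each of their common points lies in $a_e\cap b_e$ for some $e\in Z$.

In particular $\gamma$ lies on a cycle of $\Gamma$. So the face $F$ just above $\gamma$ differs from the face that contains the lower half-plane, and the boundary walk of $F$ uses $\gamma$ exactly once. The rest of this walk goes from $\Gamma_A$ to $\Gamma_B$, so it visits a point $m\in a_e\cap b_e$ for some $e\in Z$. Let $\delta$ be a curve from $o$ to $m$ with interior in $F$. It meets the strings only in $m$.

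Choose $f\in Z$ with $f\to e$. The set $a_f\cup b_f$ joins the grounding points of $a_f$ and $b_f$.
\begin{itemize}
\item If $f>e$, then $a_e$ is disjoint from $a_f$ and from $b_f$. So $a_e\cup\delta$ joins the grounding point of $a_e$ to $o$ and avoids $a_f\cup b_f$. The order on the line is $a_e<a_f<o<b_f$.
\item If $f<e$, then $b_e$ is disjoint from $a_f$ and from $b_f$. So $b_e\cup\delta$ joins the grounding point of $b_e$ to $o$ and avoids $a_f\cup b_f$. The order on the line is $a_f<o<b_f<b_e$.
\end{itemize}
In both cases two disjoint curves in a closed half-plane join alternating pairs of boundary points. This contradicts the Jordan curve theorem.
\end{proof}

\paragraph*{Defeating both sides of the frame}
In a representation of the frame, the edges $a_eb_e$ may be shared between the two sides. We therefore need a digraph in which one side always receives a whole cycle.

\begin{lemma}\label{lem:digraph}
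For every $k\ge1$ there is a tame digraph $D$ with no directed cycle of length at most $k$, such that every $2$-coloring of its vertices has a monochromatic directed cycle.
\end{lemma}

\begin{proof}
Let $s=2k+2$ and let $M$ be large. Take $W=T\times[3]$, ordered so that the second coordinate is non-decreasing. Put an arc $(u,i)\to(v,j)$ if $i\ne j$ and $D_0$ has a directed walk from $u$ to $v$ whose length is between $1$ and $|i-j|$. Concatenating walks shows that $D$ is tame. A directed cycle of length at most $k$ would give a closed walk of length at most $2k<s$ in $D_0$, against Lemma~\ref{lem:shift}(a).

Given a $2$-coloring of $W$, color each $u\in T$ by the three colors of $(u,1)$, $(u,2)$ and $(u,3)$. By Ramsey's theorem there is a set of $2s-1$ integers all of whose $s$-tuples have the same triple of colors. Two positions $i\ne j$ of this triple agree. If $c_1,\dots,c_s$ are the windows of the set, then
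\[
(c_1,i)\to(c_2,j)\to(c_3,i)\to\dots\to(c_s,j)\to(c_1,i)
\]
is a monochromatic directed cycle, because $s$ is even.
\end{proof}

\begin{proposition}\label{prop:local}
For every $k\ge1$, some $k$-locally monotone ordered graph is not a string graph.
\end{proposition}

\begin{proof}
Take $D$ from Lemma~\ref{lem:digraph}. By Lemmas~\ref{lem:triples} and~\ref{lem:framelocal}, the frame of $G(D)$ has a $k$-locally monotone ordering. If the frame were a string graph, then $G(D)$ would be two-sided by Lemma~\ref{lem:frame}. Color each $e\in W$ by a side that contains $a_eb_e$. A monochromatic directed cycle then contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

\paragraph*{The height ordering}

\begin{proposition}\label{prop:height}
For every $k\ge3$ there is a graph $G$ that is not a string graph, with an ordering $<_h$, such that every induced subgraph $K$ on at most $k$ vertices has an ordering $<$ that makes $(K,<,<_h)$ compatible.
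\end{proposition}

\begin{proof}
Subdivide every edge of $K_{3,3}$ exactly $k$ times. The result $G$ is not a string graph, by Theorem~\ref{thm:sinden}(a). Call the six branch vertices and their neighbors \emph{high}, and let $<_h$ put the high vertices last.

Each component of $K$ has at most one branch vertex, so it is a path or a subdivided claw. List the components one after the other. A path, in its natural order, has no cocomparability triple. List a claw with center $c$ and legs $p_1p_2\dots$, $q_1q_2\dots$ and $r_1r_2\dots$ as
\[
\dots,p_2,p_1,\ c,\ q_1,q_2,\dots,\ r_1,r_2,\dots
\]
Its only cocomparability triples are $(c,q_j,r_1)$ with $j\ge2$. The vertices $c$ and $r_1$ are high, and $q_j$ is not, since $j<k$.
\end{proof}

\paragraph*{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge3$ bound the number of vertices of the patterns in $\FF$. An ordered graph avoids $\FF$ as soon as its induced ordered subgraphs on at most $k$ vertices do. The graph $H$ of Theorem~\ref{thm:canonical} is in $\CC_\FF$, so it has an ordering $\lhd$ that avoids $\FF$.

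If item~1 of Theorem~\ref{thm:canonical} holds for $\lhd$, then the ordered graph of Proposition~\ref{prop:local} avoids $\FF$. If item~2 or item~3 holds, then the graph of Proposition~\ref{prop:height} avoids $\FF$ when ordered by $<_h$ or by $>_h$, respectively. In each case $\CC_\FF$ contains a graph that is not a string graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
Let $D$ be the directed cycle $1\to4\to2\to3\to1$, which is tame. Then $G(D)$ consists of the cycles $a_1a_2a_3a_4$ and $b_1b_2b_4b_3$ and the four edges $a_ib_i$. It is not a constrained string graph, by Lemma~\ref{lem:obstruction}.

An occurrence $p<q<r<t$ of $P_{abc}$ consists of two cocomparability triples $(p,q,r)$ and $(q,r,t)$. By Lemma~\ref{lem:triples}, this would give two indices with $e\to f$ and $f\to e$, and $D$ has no such pair.

The same two triples force both $q<_hr$ and $r<_hq$ in any compatible ordering. So every $4$-locally monotone ordered graph avoids $P_{abc}$, and the second statement follows from Proposition~\ref{prop:local}.
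\end{proof}

\section{Beyond one ordering: outer-string graphs}

We now prove Theorem~\ref{thm:many}. Let $k\ge3$ bound the number of vertices of the patterns in $\FF$, let $s=k+1$, and let $M$ be large. Let $G$ be the complement of the shift graph $S$, with vertices $v_1<\dots<v_p$ in lexicographic order. We show that $\widehat G$ is not a string graph, and then that it belongs to $\CC_\FF$.

\begin{lemma}\label{lem:coshift}
The frame $\widehat G$ is not a string graph.
\end{lemma}

\begin{proof}
Otherwise $G$ is two-sided, by Lemma~\ref{lem:frame}. In a set of $s+2$ integers, the last $s$ form a $2$-shift of the first $s$. As $s\ge4$, these two tuples are adjacent in $G$. Color the set by a side that contains this edge. By Ramsey's theorem, there are $2s-1$ integers all of whose $(s+2)$-subsets are colored by the same side $G'$. Let $c_1,\dots,c_s$ be their windows.

In $G'$, every pair $c_ic_{i+2}$ is an edge, while the pairs $c_ic_{i+1}$ and $c_1c_s$ are non-edges. Take a non-edge $c_ic_j$ of $G'$ with $j-i\ge2$ and $j-i$ as small as possible. Then $j-i\ge3$, and $c_i,\dots,c_j$ induce a co-hole. This contradicts Theorem~\ref{thm:sinden}(b).
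\end{proof}

For $j\in[p]$, let $<^j$ be the cyclic shift of $<$ in which $v_j$ is last.

\begin{lemma}\label{lem:reverse}
Let $K$ be a set of at most $k$ vertices of $G$, and let $uv$ be an edge of $G[K]$. There are $j\in[p]$ and an ordering of $K$ that disagrees with $<^j$ on $uv$ and agrees with $<^j$ on all non-edges of $G[K]$.
\end{lemma}

\begin{proof}
It suffices to find $j$ such that no $<^j$-increasing path of $S[K]$ joins $u$ and $v$. Indeed, we can then orient $S[K]$ by $<^j$, add the arc between $u$ and $v$ that goes against $<^j$, and take a topological order.

Say that $u=v_i$ and $u<v$. If $j=p$ fails, there is an increasing path from $u$ to $v$, whose inner vertices lie between $u$ and $v$. If $j=i$ fails, there is a $<^i$-increasing path from $v$ to $u$, whose inner vertices lie outside this interval. Together they form a monotone cycle of $S$ with at most $k<s$ vertices, against Lemma~\ref{lem:shift}(b).
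\end{proof}

\paragraph*{The host graph}
Let $A=V(\widehat G)$ and $I=[p]\times[m]$, where $m=d|A|+k^2$. Take $N$ from Lemma~\ref{lem:grid} with $n=|A|$. We define a graph $H$ on $A\times[N]^I$ by drawing strings on a vertical cylinder, grounded on its bottom circle. The cylinder is homeomorphic to an annulus along the boundary of a disk, so $H$ is an outer-string graph.

Choose disjoint closed arcs $J_1,\dots,J_p$ in this cyclic order on the bottom circle. Give each vertex $(v_i,x)$ its own \emph{home position} in $J_i$. Divide the cylinder into horizontal bands: a lowest band, and then one band for each $t\in I$.

In the lowest band, the string of $(v_i,x)$ rises vertically from its home position. Split the middle circle of this band into $2p$ consecutive closed arcs named $y_1,w_1,\dots,y_p,w_p$, so that $J_i$ lies below the interior of the arc $y_i$. For a vertex $a$ of the added cycle, the string of $(a,x)$ is the arc $a$, together with a vertical segment from an inner point of that arc to a new grounding point.

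Cut the band of $t=(j,r)$ along a vertical line just after $J_j$. It becomes a rectangle in which the home arcs appear in the order $<^j$. Mark $N$ points from left to right on its middle line. The string of $(v_i,x)$ runs straight from its home position on the bottom side to the $x_t$-th marked point, and then straight to its home position on the top side.

Let $a\ne b$ and let $x,y$ be generic. The construction has the following two properties.
\begin{itemize}
\item If $a$ or $b$ is on the added cycle, then $(a,x)$ and $(b,y)$ are adjacent if and only if $ab\in E(\widehat G)$.
\item If $a,b\in V(G)$, they are adjacent if and only if, for some $t=(j,r)$, the order of $x_t$ and $y_t$ disagrees with the order of $a$ and $b$ in $<^j$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The graph $H$ has $d$ orderings that avoid $\FF$. Apply Lemma~\ref{lem:grid} to them. Fix a \emph{default} profile on $A$ in which each ordering $<_{(j,r)}$ extends $<^j$. Through its transversal, the $d$ orderings of $H$ induce $d$ orderings of $A$. We claim that $\widehat G$ avoids $\FF$ with these orderings.

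Let $K\subseteq A$ have at most $k$ elements. For each edge $uv$ of $G[K\cap V(G)]$, take $j$ and an ordering of $K\cap V(G)$ from Lemma~\ref{lem:reverse}. Choose a coordinate $(j,r)$ that is not a dictator of any of the $d$ orderings and has not been used for another edge. This is possible because there are at most $d|A|$ dictators and fewer than $k^2$ edges. In that coordinate, replace the default ordering by an extension to $A$ of the ordering from the lemma.

By the two properties above, the part of the new transversal indexed by $K$ induces $\widehat G[K]$ in $H$. We changed no dictator, so the $d$ orderings induced on $K$ are the same as before. Hence an occurrence of a pattern on $K$ would give an occurrence in $H$. Thus $\widehat G\in\CC_\FF$, and Lemma~\ref{lem:coshift} completes the proof.
\end{proof}

\section{From circle graphs to interval filament graphs}

\subsection{One ordering is not enough}

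A \emph{left-ordered} graph is the overlap graph of a family of intervals, ordered by left endpoints. The next lemma is the classical canonical ordering argument for pairs.

\begin{lemma}\label{lem:pairs}
For every $k\ge3$ there is a circle graph $H$ such that, for every ordering of $H$, this ordering or its reverse contains all left-ordered graphs on at most $k$ vertices as induced ordered subgraphs.
\end{lemma}

\begin{proof}
Let $H$ be the overlap graph of all intervals $[i,j]$ with $i<j$ in $[N]$, slightly perturbed so that endpoints are distinct. Given an ordering $\lhd$, color each set $i<j<l<m$ by the truth values of
\[
[i,j]\lhd[l,m],\qquad [i,l]\lhd[j,m],\qquad [i,m]\lhd[j,l].
\]
For large $N$, Ramsey's theorem gives a homogeneous set of size $2k$, which we relabel as $[2k]$. Reversing $\lhd$ if necessary, assume that the second statement is true. Then $[1,3]\lhd[2,5]\lhd[4,6]$, so the first statement is true too.

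Consider intervals with distinct endpoints in $[2k]$. If the third statement is true, $\lhd$ sorts them by left endpoints, and we are done. If it is false, $\lhd$ sorts them by right endpoints. Taking mirror images, the reverse of $\lhd$ then contains all the required graphs.
\end{proof}

Let $L=2k+12$. The graph $G_k$ consists of a cycle $y_0y_1\dots y_L$ and two paths $y_2\,p\,q\,y_5$ and $y_{k+7}\,p'q'\,y_{k+10}$, where $p,q,p',q'$ are new vertices. Each path closes an induced hexagon; call these $C$ and $C'$. The hexagons are joined by two disjoint paths, which are attached at opposite vertices of each hexagon.

\begin{lemma}\label{lem:notfilament}
$G_k$ is not an interval filament graph.
\end{lemma}

\begin{proof}
Suppose it has a representation. Say that $u$ is \emph{under} $z$ if their filaments are disjoint and $u$ lies in the region between $z$ and the line. Two disjoint filaments have disjoint spans, or one is under the other. If $u$ is under $z$, then so is its whole component in $G_k-N[z]$, where $N[z]$ is the closed neighborhood of $z$.

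As $C$ is not an interval graph, some vertex of $C$ is under some $z\in C$. Now $C-N[z]$ is a path that contains one of $y_2$ and $y_5$. From that vertex, a path to $C'$ avoids $N[z]$. So all of $C'$ is under $z$. By symmetry, all of $C$ is under some $z'\in C'$. Then $z$ and $z'$ are under each other, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $k\ge3$ bound the number of vertices of the patterns. By Lemmas~\ref{lem:pairs} and~\ref{lem:notfilament}, it suffices to order $G_k$ so that every set $K$ of at most $k$ vertices induces a left-ordered graph. Indeed, this ordering or its reverse then avoids $\FF$.

The set $K$ misses some $y_g$ with $6\le g\le k+6$, and some $y_{g'}$ with $k+11\le g'\le2k+11$. Put $m_i=2i+3/2$, and use the intervals
\[
y_i=[2i,2i+3]\quad(1\le i\le L),\qquad y_0=[m_1,m_L],
\]
\[
p=[m_2,\,m_g-\tfrac16],\quad q=[m_5,\,m_g+\tfrac16],\quad p'=[m_{k+7},\,m_{g'}-\tfrac16],\quad q'=[m_{k+10},\,m_{g'}+\tfrac16].
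\]
Among $y_1,\dots,y_L$, exactly the consecutive intervals overlap, and only $y_i$ contains $m_i$ or $m_i\pm\frac16$. The intervals $p$ and $q$ overlap, and so do $p'$ and $q'$. These two pairs are disjoint from each other and contained in $y_0$. So, after deleting $y_g$ and $y_{g'}$, we have an overlap representation of $G_k-\{y_g,y_{g'}\}$. The left endpoints do not depend on $g$ and $g'$, so they give the required ordering.
\end{proof}

\subsection{Two orderings are enough}

The following is a reformulation of Gavril's description of interval filament graphs~\cite{Gavril}; we include a proof. Given orderings $<_\ell$ and $<_r$ of a graph, consider a non-adjacent pair $(u,v)$ with $u<_\ell v$. Call it \emph{separated} if $u<_rv$, and \emph{nested} otherwise.

\begin{proposition}\label{prop:filament}
A graph is an interval filament graph if and only if it has orderings $<_\ell$ and $<_r$ such that:
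\begin{enumerate}
\item if $(u,v)$ is separated, $u'\le_ru$ and $v\le_\ell v'$, then $(u',v')$ is separated;
\item if $(u,v)$ and $(v,w)$ are nested, then so is $(u,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a representation, order the vertices by the left ends and by the right ends of their spans, breaking ties arbitrarily. Then $(u,v)$ is separated exactly when the span of $u$ lies to the left of the span of $v$, and nested exactly when $v$ is under $u$. Both conditions follow.

Conversely, place left ends $\alpha_v$ on the line in the order $<_\ell$. By condition~1, the vertices $v$ such that $(u,v)$ is separated form a final segment of $<_\ell$, which can only shrink as $u$ increases in $<_r$. So we can insert right ends $\beta_u$ in the order $<_r$ such that $\beta_u<\alpha_v$ exactly when $(u,v)$ is separated. In particular $\alpha_u<\beta_u$. Draw a half-circle on each span. Non-adjacent vertices get disjoint curves, and adjacent vertices get intersecting spans.

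It remains to treat the edges $uv$ for which the span of $u$ contains the span of $v$. For each of them choose a small interval inside the span of $v$, using disjoint intervals for different edges. On that interval, add one and the same tall bump to the function of $v$ and to the function of every $w$ such that $(w,v)$ is nested. The curve of $u$ is not raised, so it now meets that of $v$. By condition~2, whenever the inner curve of a nested pair is raised, the outer one is raised too. So non-adjacent vertices keep disjoint curves. Curves with overlapping spans still meet, as any two such filaments do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
The conditions of Theorem~\ref{thm:PT} and Proposition~\ref{prop:filament} involve at most four vertices, so each amounts to a finite family of $2$-patterns. The negative statements follow from Theorems~\ref{thm:main}, \ref{thm:many} and~\ref{thm:circle}, together with the inclusions~\eqref{eq:chain}.
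\end{proof}

\end{document}
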